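\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Part}{Part}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A virtual class for trees of orbits]{A virtual fundamental class for trees of orbits of a reductive group, and maps between projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a connected reductive group $G$ acting on a smooth projective variety $X$, and a one-parameter subgroup of $G$. We construct a proper Deligne--Mumford stack of pointed trees of $G$-orbits in $X$. It has a perfect obstruction theory, its virtual class is invariant under equivariant deformations of $X$, and its tautological integrals are given by an explicit recursion. As a special case we obtain, for every $k$, a compactification of the space of pointed maps $\PP^k\to\PP^n$ with evaluation morphisms, a virtual class and a mirror formula. For $k=1$ its invariants are the genus zero Gromov--Witten invariants of $\PP^n$.
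\end{abstract}

\maketitle

\section{Introduction}

In \cite{mus} A.~Musta\c{t}\v{a} studied Alexeev's moduli space \cite{alex} of equivariant morphisms from stable toric varieties to a smooth projective variety $X$. He described it through the GIT quotients of $X$ and their flips, and proposed a virtual class for it. For a one-dimensional torus the space parametrizes chains of orbits, and the class comes from a perfect obstruction theory. The last section of \cite{mus} asks whether such a construction exists for a reductive group. The model is the action of $SL_2$ on tuples of binary forms, where the birational transformations of \cite{mm} lead to Kontsevich's space. The application hoped for is to forms in $k+1$ variables: a moduli space of maps $\PP^k\to\PP^n$ with an intersection theory.

This article gives such a construction, with marked points, for every connected reductive group $G$ and every smooth projective $G$-variety $X$. We fix a one-parameter subgroup $\lambda$ of $G$, with parabolic subgroup $P$. The flag variety $Y=G/P$ plays the part of the source. The part of the target is played by the fixed component $F_0$ of $\lambda$ which attracts a general point of $X$. A sequence of virtual weighted blow-ups turns $X\times Y^m$ into a proper Deligne--Mumford stack $Q_m(X)$, with a perfect obstruction theory and $m$ evaluation morphisms (Theorem \ref{construction}). Its virtual class is invariant under equivariant deformations of $X$. Its points are trees of $G$-orbits (Proposition \ref{points}).

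We then compute the intersection numbers of this space (Theorem \ref{formula}). When the same class $\gamma$ is inserted at all markings, the push-forward to $X$ is
\begin{equation}\label{exp}
\sum_{m\ge0}\frac{v^m}{m!}\,(Q_m(X)\to X)_*\Big(\prod_{i=1}^m ev_i^*\gamma\cap[Q_m(X)]^{\vir}\Big)
=\exp\Big(\sum_{j\ge1}\frac{v^j}{j!}\int_YR_j\Big).
\end{equation}
The classes $R_j$ on $X\times Y$ are found by a triangular recursion from the normal bundles of the fixed loci of $\lambda$. This recursion is a Birkhoff factorization, and it leads to a mirror theorem for an arbitrary action (Theorem \ref{mirror}).

Applied to tuples of forms in $k+1$ variables, the construction compactifies the space of $m$-pointed maps $\PP^k\to\PP^n$ modulo $PGL_{k+1}$ (Theorem \ref{maps}). For $k=1$ the invariants are Kontsevich's numbers. For every $k$, the invariants of the parametrized space count actual morphisms in general linear systems of dimension at most $2(n-k+1)$ (Theorem \ref{enumerative}).

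The construction has two limits. First, the trees record only the degenerations along conjugates of $\lambda$ which are seen by a marked point. For a torus of higher rank we therefore do not obtain Alexeev's space. For maps to $\PP^n$, base points away from the markings are allowed, as they are for the stable quotients of \cite{mop}. Second, for $k\ge2$ the invariants are virtual, and we do not claim that they are enumerative outside the range above.

Several of the ingredients are known. Our local model is an open part of Drinfeld's interpolation \cite{dg}, and is also a weighted deformation to the normal cone as in \cite{qr}. Weighted blow-ups along Bia\l ynicki-Birula strata are used for $\CC^*$-actions in \cite{mus, mm2}. The degenerations of $\PP^k$ which occur are those of \cite{fm, cgk}. For binary forms, Theorem \ref{mirror} is a form of Givental's mirror theorem \cite{giv} for the big $I$-function of Ciocan-Fontanine and Kim \cite{ck}. The proof of Theorem \ref{formula} follows the strategy of the wall-crossing formulas of Zhou \cite{zhou} for light markings on curves, and of Nesterov \cite{nes} for points on Fulton--MacPherson degenerations. Compactifications of spaces of maps by the minimal model program were constructed in \cite{alex2, dr}, and virtual classes for surfaces are studied from that point of view in \cite{jiang}. The contributions of base points to counts of maps $\PP^k\to\PP^n$ were considered in \cite{lns}, and computed in examples by excess intersection in \cite{freckles}.

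Section 2 introduces families of orbits and describes one blow-up. In Section 3 we iterate it and identify the points of the resulting stack. Section 4 contains the formula for tautological integrals and the mirror theorem. Section 5 treats maps between projective spaces, and Section 6 lists some open questions.

\section{Families of orbits and their weighted blow-ups}

We work over $\CC$, with rational Chow groups. Fiber products of stacks are derived, and the Chow groups of a derived stack are those of its classical truncation. A morphism is quasi-smooth if its cotangent complex is perfect of amplitude $[-1,0]$. This holds for any morphism between smooth stacks which is of Deligne--Mumford type, and it is preserved by base change and composition. We use the following facts.
\begin{itemize}
\item[(V1)] The truncation of a quasi-smooth Deligne--Mumford stack $B$ has a perfect obstruction theory \cite{stv}, and hence a virtual class $[B]^{\vir}$ \cite{bf, kresch}.
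\item[(V2)] Virtual classes are preserved by smooth pull-back, and by the Gysin map to the derived zero locus of a section of a line bundle \cite{man}.
\end{itemize}
Equivariant statements follow from the non-equivariant ones by the approximations of \cite{eg}.

\begin{notation}
Let $\lambda:\CC^*\to G$ be a one-parameter subgroup, and write $p_t=\lambda(t)p\lambda(t)^{-1}$ for $p\in G$. Let $P$ be the group of those $p$ for which $p_t$ has a limit $p_0$ at $t=0$. Let $P^-$ be the opposite parabolic subgroup, and $H=P\cap P^-$ the centralizer of $\lambda$. We put $Y=G/P$, with base point $o$ and open cell $Y^-=P^-o$. The weights of $\lambda$ on $T_oY$ are negative.

Embed $X$ equivariantly in the projective space of a representation of $G$. Let $F_0,\dots,F_r$ be the nonempty intersections of $X$ with the projectivized weight spaces of $\lambda$, in increasing order of weight. Put
$$X_w^+=\{x:\lim_{t\to0}\lambda(t)x\in F_w\},\qquad X_w^-=\{x:\lim_{t\to\infty}\lambda(t)x\in F_w\}.$$
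By \cite{bb} these are smooth, locally closed, and fibered in affine spaces over $F_w$. The projections are equivariant for $P$ and $P^-$ respectively, both groups acting on $F_w$ through $H$. Let $N_w$ be the part of $T_X|_{F_w}$ with negative weights. It is the normal bundle of $F_w$ in $X_w^-$, and also the restriction to $F_w$ of the normal bundle of $X_w^+$ in $X$.

We say that $x$ has \emph{order} $w$ at the point $y=go$ if $g^{-1}x\in X_w^+$.
\end{notation}

The two limits of $\lambda(t)x$ are the components of $x$ of lowest and of highest weight. Hence $\bigcup_{w'\ge w}X_{w'}^+$ is closed, $X_0^+$ is open, and
\begin{equation}\label{drop}
X_w^-\setminus F_w\subset\bigcup_{w'<w}X_{w'}^+.
\end{equation}

Fix a nonempty set $I\subset\{1,\dots,m\}$ and an index $w$. Moving the point indexed by $\min I$ to $o$ gives
$$[X\times Y^I/G]=[Z/P],\qquad Z=X\times Y^{I\setminus\min I}.$$
We write $o$ also for $(o,\dots,o)$, and put
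$$Z^0=F_w\times\{o\},\qquad Z^+=X_w^+\times\{o\},\qquad Z^-=X_w^-\times(Y^-)^{I\setminus\min I}.$$
Thus $Z^0$ is open and closed in the fixed locus of $\lambda$, and $Z^\pm$ are its attracting and repelling sets. The set $Z^+$ is closed in the $P$-invariant open set
$$\Omega=Z\setminus\bigcup_{w'>w}X_{w'}^+\times\{o\}.$$
Define a subset of $\AA^1\times\Omega\times Z$, with points denoted by $(t,a,b)$, by
$$D=\{t\neq0,\ b=\lambda(t)a\}\ \cup\ \big(\{0\}\times Z^+\times_{Z^0}Z^-\big).$$
The group $P\times\CC^*$ acts on $D\times\AA^1$ by
$$(p,s)\cdot(t,a,b,u)=(s^{-1}t,\ pa,\ \lambda(s)^{-1}p_tb,\ su).$$
Let $D^0=\{t=0,\ b\in Z^0\}$, and put
$$D'=D\setminus D^0,\qquad \widehat D=(D\times\AA^1)\setminus(D^0\times\{0\}).$$

\begin{lemma}\label{model}
The set $D$ is locally closed, and with its reduced structure it is smooth over $\AA^1$. The stacks $[D'/\CC^*]$ and $[\widehat D/\CC^*]$ are Deligne--Mumford, and the morphisms
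$$a:[D'/\CC^*]\to\Omega,\qquad (a,tu):[\widehat D/\CC^*]\to\Omega\times\AA^1$$
are proper.
\end{lemma}

\begin{proof}
The statements are local on $\Omega$. Over $\Omega\setminus Z^+$ the set $D$ is a product with $\CC^*$, and they are clear.

Let $a_0\in Z^+$ have limit $q\in Z^0$, and let $T=T_qZ$. By Luna's theorem \cite{luna}, $q$ has a $\lambda$-invariant affine neighborhood $U\subset\Omega$ with an equivariant \'etale morphism $U\to T$ such that
$$U=T\times_{T/\!/\CC^*}U/\!/\CC^*.$$
We may assume that the fixed locus $U^0$ of $U$ lies in $Z^0$. Let $U^\pm\subset U$ be the parts of $Z^\pm$ over $U^0$. They are the preimages of $T^{\ge0}$ and $T^{\le0}$. The composite $\varphi:U\to T\to T^{<0}$ is smooth, $\varphi^{-1}(0)=U^+$, and $\varphi$ identifies $U^-$ with $U^0\times T^{<0}$. Choose coordinates on $T^{<0}$ of weights $-\ell_j$, and put
$$D_U=\{(t,a,\beta)\in\AA^1\times U\times T^{<0}:\ \varphi_j(a)=t^{\ell_j}\beta_j\text{ for all }j\}.$$
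This scheme is smooth over $\AA^1\times T^{<0}$.

The map $b=\lambda(t)a$ extends to $D_U\to U$. Indeed, its component in $T^{<0}$ is $\beta$, its component in $T^{\ge0}$ is regular at $t=0$, and its image in $U/\!/\CC^*$ is that of $a$. As $\beta=\varphi(b)$, we obtain a closed embedding $D_U\subset\AA^1\times U\times U$, whose fiber at $t=0$ is $U^+\times_{U^0}U^-$. So $D$ and $D_U$ agree over the open neighborhood $U\setminus(Z^+\setminus U^+)$ of $a_0$.

Over this neighborhood, the first morphism is the pull-back by $\varphi$ of the stack-theoretic blow-up of the origin of $T^{<0}$ with weights $\ell_j$. The second is the pull-back of the blow-up of the origin of $T^{<0}\times\AA^1$ with weights $\ell_j$ and $1$.
\end{proof}

Let $\cD=[D/(P\times\CC^*)]$. It has a morphism $a:\cD\to[\Omega/P]$, which maps the open substack $\{t\ne0\}$ isomorphically onto $[\Omega/P]$. The elements $\lambda(s)^{-1}p_t\in P$ form a cocycle, so there is a second morphism $b:\cD\to[Z/P]$. Where $t\neq0$, the element $\lambda(t)\in P$ gives an isomorphism between $a$ and $b$.

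\begin{definition}
An \emph{$m$-pointed family of orbits} over a stack $B$ consists of
\begin{itemize}
\item a morphism $S\to B$ which is a Zariski local isomorphism, not necessarily separated;
\item a morphism $S\to[X/G]$;
\item sections $y_1,\dots,y_m$ over $B$ of $S\times_{[X/G]}[X\times Y/G]$, such that each locus $\{y_i=y_j\}$ is closed in $B$.
\end{itemize}
\end{definition}

The sheets of $S$ over a point of $B$ will be the vertices of a tree. Each carries an orbit in $X$ and a copy of $Y$. Any morphism $B\to[X\times Y^m/G]$ gives a family with $S=B$.

Let $B_I\subset B$ be the open substack on which the markings $y_i$, $i\in I$, lie on the same sheet. They define a morphism
$$\xi_I:B_I\to[X\times Y^I/G].$$
In particular there are morphisms $\xi_i:B\to[X/P]$, and each marking has an order at each point of $B$.

A \emph{label} is a pair $(I,w)$ other than the pairs $(\{i\},0)$. It \emph{occurs} at a point of $B$ if the markings in $I$ coincide there and have order $w$. We list the labels by decreasing $|I|$, then lexicographically in $I$, and then by decreasing $w$.

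\begin{proposition}\label{step}
Suppose that $B$ carries a family in which no label before $(I,w)$ occurs. Then there is a proper quasi-smooth morphism $p:B'\to B$, of Deligne--Mumford type and of virtual relative dimension $0$, and a family over $B'$ in which no label up to and including $(I,w)$ occurs. Away from the points where $(I,w)$ occurs, $p$ is an isomorphism and the family is unchanged. The construction commutes with base change.
\end{proposition}

\begin{proof}
By hypothesis $\xi_I$ takes values in $[\Omega/P]$. The stack
$$\Sigma=B_I\times_{[\Omega/P]}[Z^+/P]$$
is closed in the locus where the markings in $I$ coincide, hence closed in $B$. On $\Sigma$ no other marking coincides with those in $I$, for otherwise an earlier label would occur.

Let $B^e$ be obtained by gluing $B^e_I=B_I\times_{[\Omega/P]}\cD$ and $B\setminus\Sigma$ along $B_I\setminus\Sigma$. The coordinate $t$ becomes a section of a line bundle on $B^e$. Its zero locus lies over $\Sigma$, and $\{t\ne0\}$ maps isomorphically to $B$.

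We define a family over $B^e$. To $S\times_BB^e$ glue a new copy of $B_I^e$, identifying its open part $\{t\neq0\}$ with the common sheet of the markings in $I$. The morphism
$$b:B^e_I\to[Z/P]=[X\times Y^I/G]$$
is isomorphic to $\xi_I$ where $t\ne0$. It therefore extends the morphism to $[X/G]$ over the new sheet. It also defines markings $y_i$, $i\in I$, on that sheet, and these glue with the old markings over $B\setminus\Sigma$. The other markings are pulled back from $B$.

If $i,j\in I$, the locus $\{y_i=y_j\}$ is closed in both charts of $B^e$. In the other cases it is the preimage of the old locus. When exactly one of $i,j$ lies in $I$, this uses the fact that the old locus misses $\Sigma$. So we have a family.

Let $B'\subset B^e$ be the open substack obtained by removing the preimage of $D^0$. Over $B_I$, the morphism $p$ is a base change of $[D'/(P\times\CC^*)]\to[\Omega/P]$. By Lemma \ref{model} this is a proper morphism of Deligne--Mumford type between smooth stacks of the same dimension. The assertions about $p$ follow.

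It remains to examine a label $(J,w')$ occurring at a point of $B'$. If $t\neq0$, the point lies over $B\setminus\Sigma$, so the label comes after $(I,w)$. If $t=0$, the markings in $I$ are alone on their sheet, so $J\cap I=\emptyset$ or $J\subset I$. In the first case the label already occurs in $B$ and differs from $(I,w)$. If $J\subsetneq I$, it comes after $(I,w)$ by definition. If $J=I$, then $b\in(X_w^-\setminus F_w)\times\{o\}$, and $w'<w$ by \eqref{drop}.
\end{proof}

\section{The moduli space and its virtual class}

Given a family over $B$, apply Proposition \ref{step} to all the labels in turn. We denote the result by $\nu:Q(B)\to B$. No label occurs in $Q(B)$, so its markings are distinct and have order $0$. This gives \emph{evaluation morphisms}
$$ev_i:Q(B)\xrightarrow{\ \xi_i\ }[X_0^+/P]\longrightarrow[F_0/H].$$
We put $Q_m(X)=Q(X\times Y^m)$.

\begin{theorem}\label{construction}
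Let $G$ be a connected reductive group, $\lambda$ a one-parameter subgroup and $X$ a smooth projective $G$-variety.

a) $Q_m(X)$ is a proper Deligne--Mumford stack with an action of $G$ and an equivariant perfect obstruction theory of virtual dimension $\dim X+m\dim Y$. The morphism $\nu$ is an isomorphism over the locus of distinct markings of order $0$.

b) If $U\subset X\times Y^m$ is open and invariant, and $[U/G]$ is a proper Deligne--Mumford stack, then so is $Q([U/G])=[\nu^{-1}(U)/G]$. It has a perfect obstruction theory of virtual dimension $\dim[U/G]$.

c) Let $\cX\to C$ be a smooth projective family of equivariantly embedded $G$-varieties $X_c$ over a smooth connected curve. There is a quasi-smooth Deligne--Mumford stack $Q_m(\cX)$, proper over $C$, with fibers $Q_m(X_c)$, and
$$[Q_m(X_c)]^{\vir}=c^![Q_m(\cX)]^{\vir}\quad\text{for all }c\in C.$$
\end{theorem}

\begin{proof}
Carry out the construction over the smooth stack $[X\times Y^m/G]$. Parts a) and b) follow by base change from Proposition \ref{step} and (V1).

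For c), carry out the construction with $\cX$ in place of $X$. The fixed loci $F_w$ of $\cX$ are smooth and proper over $C$, so the list of labels is the same for all fibers. In the proof of Lemma \ref{model}, the morphism $U\to T^{<0}\times C$ is smooth at $q$, because the tangent space of $C$ has weight $0$. After shrinking $U$ it is smooth everywhere. Hence $D$ is smooth over $\AA^1\times C$, and its derived fiber over $c$ is the variety $D$ of $X_c$. By induction, every stack in the tower and its family restrict over $c$ to those of $X_c$. The formula follows from (V2).
\end{proof}

\begin{definition}\label{tree}
A \emph{stable $m$-pointed tree of orbits} is a finite rooted tree, with each marking $1,\dots,m$ assigned to a vertex, together with the following data.
\begin{enumerate}
\item For each vertex $v$, a point $x_v\in X$ and distinct \emph{special points} of $Y$, one for each marking at $v$ and one for each child of $v$. The point $x_v$ has order $0$ at the markings. Unless $v$ is the root, its special points lie in $Y^-$.
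\item For each child $v'$ of $v$, an element $g_{v'}\in G$ taking $o$ to the corresponding special point, such that
$$\lim_{t\to0}\lambda(t)g_{v'}^{-1}x_v=\lim_{t\to\infty}\lambda(t)x_{v'}.$$
It is given up to right multiplication by $\lambda(\CC^*)$ and by the unipotent radical of $P$.
\end{enumerate}
Each vertex $v$ other than the root must have a special point. If it has only one, say $uo$ with $u$ in the unipotent radical of $P^-$, then $u^{-1}x_v$ must not be fixed by $\lambda$.

Trees are identified under the following action of $P^-$ at each vertex $v$ other than the root. An element with Levi part $h$ acts from the left on $x_v$, on the special points of $v$ and on the elements $g_{v'}$ of its children, and it replaces $g_v$ by $g_vh^{-1}$.
\end{definition}

\begin{proposition}\label{points}
The isomorphism classes of closed points of $Q_m(X)$ are in bijection with the stable $m$-pointed trees of orbits.
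\end{proposition}

\begin{proof}
Let $v'$ be a child of $v$ in a stable tree, attached at $y=go$, and let $w$ be the order of $x_v$ at $y$. Let $I$ be the set of markings at $v'$ and its descendants. It is nonempty, because leaves carry markings. For $i\in I$, let $y_i'\in Y^-$ be the special point of $v'$ which leads to $i$.

Using the action of $P^-$ at $v'$, we can arrange that $g_{v'}=g$ and $y'_{\min I}=o$. The only freedom left is the action of $\lambda(\CC^*)$. Condition (2) now says that $(x_{v'},(y_i'))$ lies in the fiber of $Z^-$ over the limit of $\lambda(t)g^{-1}x_v$. Stability says that it does not lie in $Z^0$. In particular $(I,w)$ is a label. The possible data at $v'$ are thus exactly the points in the fiber of $B'\to B$, at the step $(I,w)$, over the corresponding point of $\Sigma$.

Now follow a point up the tower. A maximal set $I$ of coinciding markings, of order $w$, is left untouched until the step $(I,w)$, when it is moved to a new sheet. The only exception is a single marking of order $0$, which is never moved. The maximal sets on the new sheet are treated at later steps. So a point of $Q_m(X)$ amounts to a point of $X\times Y^m$ and a choice of data at each further vertex, from the root outwards.
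\end{proof}

\begin{remark}
The tower depends on the embedding of $X$ and on the numbering of the markings. Its set of points does not, and by Theorem \ref{formula} neither do its tautological integrals. For $G=\CC^*$, $\lambda=\mathrm{id}$, $m=1$ and $U=X_r^-\setminus F_r$, the points of $Q([U/G])$ are the chains of orbits joining $F_r$ to $F_0$. These are the objects considered in \cite{mus} for a one-dimensional torus.
\end{remark}

\section{Tautological integrals}

We identify $A_G^*(X\times Y)=A_P^*(X)=A_H^*(X)$. Put
$$c=c_{top}(T_oY)\in A_H^*(pt),\qquad E_w=c_{top}(N_w)\in A^*_H(F_w).$$
The subgroup $\lambda$ is central in $H$ and acts trivially on $F_w$. So the homomorphism $H\times\CC^*\to H$, $(h,s)\mapsto h\lambda(s)^{-1}$, induces a ring homomorphism
$$\sigma:A_H^*(F_w)\to A_H^*(F_w)[z].$$
It adds $\ell z$ to the Chern roots of a bundle of weight $-\ell$, and it is the identity at $z=0$.

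On each component of $F_w$, the leading coefficients of $\sigma(c)$ and $\sigma(E_w)$ are positive integers. Hence $\sigma$ extends to fractions $\phi=\alpha/(c^jE_w)$, with values in $A_H^*(F_w)((z^{-1}))$. We write
$$\langle\phi\rangle_w=\text{the coefficient of $z^0$ in }\sigma(\phi).$$
Classes on $X$ are first restricted to $F_w$.

\begin{lemma}\label{birkhoff}
The map $A_H^*(X)\to\bigoplus_wA_H^*(F_w)$ which sends $\alpha$ to $(\langle\alpha/E_w\rangle_w)_w$ is bijective.
\end{lemma}

\begin{proof}
We prove the same statement for the open sets $X_{\le w}=\bigcup_{w'\le w}X^+_{w'}$, by induction on $w$. Pull-back identifies $A_H^*(F_w)$ with $A_H^*(X_w^+)$, so there is an exact sequence
$$A_H^*(F_w)\to A_H^*(X_{\le w})\to A_H^*(X_{\le w-1})\to0.$$
The image of $\beta\in A_H^*(F_w)$ restricts to $0$ on $F_{w'}$ for $w'<w$, and to $E_w\beta$ on $F_w$. It is therefore sent to $(0,\dots,0,\beta)$. The induction step follows.
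\end{proof}

Let $\Part(I)$ be the set of partitions of $I$ into nonempty blocks, and let $|\pi|$ be the number of blocks of $\pi$.

\begin{definition}\label{residual}
Given $\gamma_1,\dots,\gamma_m\in A_H^*(F_0)$, define classes $R_I\in A_H^*(X)$, for $I\neq\emptyset$, as follows. Put
$$\Phi_I=\sum_{\pi\in\Part(I)}c^{1-|\pi|}\prod_{J\in\pi}R_J,$$
and require that
\begin{equation}\label{recursion}
R_{\{i\}}|_{F_0}=\gamma_i,\qquad\langle\Phi_I/E_w\rangle_w=0\ \text{ for every label }(I,w).
\end{equation}
\end{definition}

The difference $\Phi_I-R_I$ involves only smaller sets, and $E_0=1$. So by Lemma \ref{birkhoff} these conditions have a unique solution. The proof of the lemma finds it, by correcting $R_I$ for $w=0,1,\dots,r$ in turn.

Let $B$ be a Deligne--Mumford stack with a family of orbits. For a nonempty set $J$ of markings and $j\in J$, define an operational Chow class on $B$ by
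$$\delta_J\cap\alpha=\iota_*\big(\xi_j^*R_J\cap\Delta_J^!(\alpha|_{B_J})\big).$$
Here $\Delta_J^!$ is the refined Gysin map of the diagonal $[X\times Y/G]\to[X\times Y^J/G]$, and $\iota$ is the inclusion in $B$ of the closed locus where the markings in $J$ coincide. These classes commute with each other and with pull-back of families. Put
$$\Theta_I=\sum_{\pi\in\Part(I)}\prod_{J\in\pi}\delta_J,\qquad\Theta_\emptyset=1,\qquad\Theta=\Theta_{\{1,\dots,m\}}.$$

\begin{theorem}\label{formula}
Let $B$ be a separated quasi-smooth Deligne--Mumford stack of finite type with an $m$-pointed family of orbits. Then
$$\nu_*\Big(\prod_{i=1}^mev_i^*\gamma_i\cap[Q(B)]^{\vir}\Big)=\Theta\cap[B]^{\vir}.$$
In particular, in $A_G^*(X\times Y^m)$,
$$\nu_*\Big(\prod_{i=1}^mev_i^*\gamma_i\cap[Q_m(X)]^{\vir}\Big)=\sum_{\pi\in\Part(\{1,\dots,m\})}\ \prod_{J\in\pi}\Delta_{J*}R_J.$$
\end{theorem}

When all $\gamma_i$ are equal, $R_I=R_{|I|}$ depends only on $|I|$, and integration over $Y^m$ gives \eqref{exp}.

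For the proof we need the push-forward along an exceptional divisor. Fix a label $(I,w)$. Let $\theta_I\in A_G^*(X\times Y^I)=A_H^*(Z)$ be the class $\Theta_I$ of the tautological family. By the self-intersection formula, $\delta_J$ restricts on the small diagonal to $c^{|J|-1}R_J$. Hence
\begin{equation}\label{restriction}
\theta_I|_{Z^0}=c^{|I|-1}\Phi_I.
\end{equation}
Let $K$ be either $Z^-$ or $Z^-\times\AA^1$. Let $s\in\CC^*$ act on $Z^-$ by $\lambda(s)^{-1}$, and on $\AA^1$ with weight $1$. Put $\PP(K)=[(K\setminus Z^0)/\CC^*]$. It is smooth and proper over $Z^0=F_w$. Let $q$ be the projection, and let $\psi$ be the first Chern class of the standard character of $\CC^*$. The projection $K\to Z^-$ induces a morphism $b:[\PP(K)/H]\to[Z^-/H]$.

\begin{lemma}\label{push}
For $j\ge0$, the class $q_*(\psi^jb^*\theta_I)\in A_H^*(F_w)$ is the coefficient of $z^{-j-1}$ in $\sigma(\Phi_I/E_w)$ if $K=Z^-$. It is the coefficient of $z^{-j}$ if $K=Z^-\times\AA^1$.
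\end{lemma}

\begin{proof}
The restriction of $\theta_I$ to $Z^-$ is pulled back from $Z^0$. The morphism $b$ is induced by the homomorphism $(h,s)\mapsto h\lambda(s)^{-1}$. So by \eqref{restriction}, $b^*\theta_I$ is the polynomial $\sigma(c^{|I|-1}\Phi_I)$ evaluated at $z=\psi$.

Deform $K$ to the normal bundle of $Z^0$ in $K$. This deformation is equivariant, and it induces a smooth proper deformation of $\PP(K)$ to a weighted projective bundle. The classes $q_*\psi^j$ are unchanged. On a weighted projective bundle, the push-forward of a polynomial $f(\psi)$ is the coefficient of $z^{-1}$ in $f(z)/e(z)$, where $e(z)$ is the equivariant top Chern class of the underlying vector bundle. Here $e(z)=\sigma(c^{|I|-1}E_w)$ in the first case, and $e(z)=z\,\sigma(c^{|I|-1}E_w)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
On $Q(B)$ the markings are distinct, so $\delta_J=0$ for $|J|\ge2$. They have order $0$, so $\delta_{\{i\}}=ev_i^*\gamma_i$. Thus $\Theta=\prod ev_i^*\gamma_i$ on $Q(B)$. It is therefore enough to show that
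\begin{equation}\label{invariance}
p_*(\Theta\cap[B']^{\vir})=\Theta\cap[B]^{\vir}
\end{equation}
for each step $p:B'\to B$. Let $(I,w)$ be its label.

We use the notation from the proof of Proposition \ref{step}. Let $\widehat B$ be obtained by gluing
$$B_I\times_{[\Omega/P]}[\widehat D/(P\times\CC^*)]\qquad\text{and}\qquad(B\setminus\Sigma)\times\AA^1.$$
It is open in a line bundle over $B^e$, with fiber coordinate $u$, so it carries a family of orbits. By Lemma \ref{model} it is a quasi-smooth Deligne--Mumford stack, and the function $tu$ makes it proper over $B\times\AA^1$.

The fiber over $1\in\AA^1$ is $B$ with its original family. The zero locus of $u$ is $B'$. The zero locus of $t$ is
$$\Pi=\Sigma\times_{[F_w/H]}[\PP(Z^-\times\AA^1)/H].$$
Its projection $q:\Pi\to\Sigma$ is smooth, so $[\Pi]^{\vir}=q^*[\Sigma]^{\vir}$.

By (V2), the Gysin restrictions of $[\widehat B]^{\vir}$ to the fibers over $1$ and $0$ are $[B]^{\vir}$ and $[B']^{\vir}+[\Pi]^{\vir}$. The push-forward of $\Theta\cap[\widehat B]^{\vir}$ to $B\times\AA^1$ has the same restriction to both fibers. Hence, in $A_*(B)$,
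$$\Theta\cap[B]^{\vir}=p_*(\Theta\cap[B']^{\vir})+q_*(\Theta\cap q^*[\Sigma]^{\vir}).$$

On $\Pi$ the markings in $I$ lie on the new sheet, and those in the complement $I^c$ do not. So $\delta_J=0$ whenever $J$ meets both $I$ and $I^c$, and $\Theta=\Theta_{I^c}\Theta_I$. The factor $\Theta_{I^c}$ is pulled back from $\Sigma$, and $\Theta_I=b^*\theta_I$. Push-forward along the smooth proper morphism $q$ commutes with base change, so Lemma \ref{push} gives
$$q_*(\Theta\cap q^*[\Sigma]^{\vir})=\Theta_{I^c}\cdot\langle\Phi_I/E_w\rangle_w\cap[\Sigma]^{\vir}.$$
This vanishes by \eqref{recursion}, which proves \eqref{invariance}.
\end{proof}

The other coefficients of $\sigma(\Phi_I/E_w)$ are also tautological integrals. For a label $(I,w)$, the morphism $b$ gives a family of orbits over $\PP(Z^-)$, with markings indexed by $I$. Put $Q_{I,w}=Q(\PP(Z^-))$. This proper stack parametrizes the branches of stable trees which carry the markings $I$ and are attached along $F_w$. Let $ev_\infty=q\circ\nu:Q_{I,w}\to F_w$, and write $\psi$ also for $\nu^*\psi$.

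\begin{theorem}\label{mirror}
For every label $(I,w)$, the following identity holds in $A_H^*(F_w)((z^{-1}))$:
$$ev_{\infty*}\left(\frac{\prod_{i\in I}ev_i^*\gamma_i}{z-\psi}\cap[Q_{I,w}]^{\vir}\right)=\sigma\left(\frac{\Phi_I}{E_w}\right).$$
\end{theorem}

\begin{proof}
By Theorem \ref{formula}, the coefficient of $z^{-j-1}$ on the left is $q_*(\psi^jb^*\theta_I)$. So the coefficients of the negative powers of $z$ agree, by Lemma \ref{push}.

Write the right side as $\sum_j\phi_jz^j$. Applying $\sigma$ to its coefficients, with a new variable $z'$, has the effect of replacing $z$ by $z+z'$. Comparing the coefficients of $z^0$ gives $\sigma(\phi_0)(z')=\sum_{j\ge0}\phi_jz'^j$. Since $\phi_0=0$, all $\phi_j$ with $j\ge0$ vanish.
\end{proof}

When all $\gamma_i$ are equal and $R=\sum_{j\ge1}v^jR_j/j!$, the generating series of the fractions $\Phi_I/E_w$ is $c\,(e^{R/c}-1)/E_w$. Thus $e^{R/c}/E_w$ plays the part of a big $I$-function, and \eqref{recursion} is its Birkhoff factorization.

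\section{Maps between projective spaces}

Let $k,n,d\ge1$. Let $X=\PP^N$ be the projective space of $(n+1)$-tuples of forms of degree $d$ in $k+1$ variables, so that $N=(n+1)\binom{d+k}{k}-1$. Take $G=PGL_{k+1}$ and $\lambda(t)=\mathrm{diag}(t,1,\dots,1)$. Then $Y=\PP^k$, $Y^-=\CC^k$ and $H=GL_k$.

We regard $f\in X$ as a polynomial map $\CC^k\to\CC^{n+1}$ up to scalars. Then $(\lambda(t)f)(u)=f(tu)$. The locus $F_w$ consists of the homogeneous maps of degree $w$, and $X_w^-$ of the maps of degree exactly $w$. The order of $f$ at a point is its order of vanishing. As $H$ acts trivially on $F_0=\PP^n$, we obtain evaluation morphisms to $\PP^n$.

In Definition \ref{tree}, the root is now a quasimap from $\PP^k$. A vertex attached at a point $y$ is a polynomial map on the tangent space at $y$, taken up to translations and homotheties. Its term of highest degree is the lowest term at $y$ of its parent. So a stable tree is a quasimap from a Fulton--MacPherson degeneration of $\PP^k$, which is defined at the markings and at the generic points of the double divisors. For $k=1$ these are the stable quotients of \cite{mop}, with one parametrized component.

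Let $\tau_1,\dots,\tau_k$ be the Chern roots of $T_oY$, and $c_1,\dots,c_k=c$ its Chern classes. Let $x\in A_H^1(X)$ be the class of $\cO(1)$, linearized by the action of $GL_k$ on polynomials. Put
$$E_w=\prod_{\alpha\in\mathbb N^k,\ |\alpha|<w}(x-\alpha_1\tau_1-\dots-\alpha_k\tau_k)^{n+1}.$$
This polynomial restricts on $F_w$ to $c_{top}(N_w)$. By the projective bundle formula, $A_H^*(X)$ and $A_H^*(F_w)$ are the quotients of $\QQ[x,c_1,\dots,c_k]$ by $E_{d+1}$ and by $E_{w+1}/E_w$. On $F_w$ the homomorphism $\sigma$ is the substitution
$$x\mapsto x+wz,\qquad\tau_j\mapsto\tau_j+z.$$

Take $\gamma_i=x^{a_i}$ with $0\le a_i\le n$, the class of a linear subspace of codimension $a_i$ in $\PP^n$. For a given $w$, the condition \eqref{recursion} does not involve $d$. It follows that $R_I$ is represented, for all $d$, by one polynomial $R_I(x,c_1,\dots,c_k)$ of weighted degree $\sum_{i\in I}a_i-k(|I|-1)$.

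Let $h$ and $\eta$ be the hyperplane classes of $X$ and $Y$. The equivariant bundle $\cO(1)\boxtimes\cO(d)$ restricts on $X\times\{o\}$ to the bundle with class $x$. So on $X\times Y$ we have $x=h+d\eta$ and $c_j=\binom{k+1}{j}\eta^j$. Define numbers
$$A_I=R_I(1,0,\dots,0),\qquad K_I=\int_{\PP^k}R_I\big(1+d\eta,c_1(\PP^k),\dots,c_k(\PP^k)\big).$$

For $m\ge k+2$, let $U\subset X\times Y^m$ be the open set where the first $k+2$ markings are in general linear position. The group $G$ acts freely on $U$, with quotient $X\times Y^{m-k-2}$. Put
$$\ol Q_m(\PP^k,\PP^n,d)=Q(U/G).$$

\begin{theorem}\label{maps}
The stack $\ol Q_m(\PP^k,\PP^n,d)$ is a proper Deligne--Mumford stack. It has $m$ evaluation morphisms to $\PP^n$ and a perfect obstruction theory of virtual dimension $N+k(m-k-2)$. It contains as an open subset the space of morphisms $\PP^k\to\PP^n$ of degree $d$ with $m$ distinct markings, the first $k+2$ in general position, modulo $PGL_{k+1}$. If $\sum a_i$ equals the virtual dimension, then
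$$\int_{[\ol Q_m(\PP^k,\PP^n,d)]^{\vir}}\prod_iev_i^*x^{a_i}=\sum_\pi\ \prod_{\substack{J\in\pi\\ \min J\le k+2}}A_J\prod_{\substack{J\in\pi\\ \min J>k+2}}K_J,$$
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ in which $1,\dots,k+2$ lie in different blocks.

For the parametrized space, any $m$, and $0\le\delta=\sum(a_i-k)\le N$,
\begin{equation}\label{parametrized}
\int_{[Q_m(X)]^{\vir}}h^{N-\delta}\prod_iev_i^*x^{a_i}=\sum_{\pi\in\Part(\{1,\dots,m\})}\ \prod_{J\in\pi}K_J.
\end{equation}
\end{theorem}

\begin{proof}
The assertions about the stack follow from Theorem \ref{construction}. The formulas follow from Theorem \ref{formula} by integrating over the moving markings. On $U/G$ the first $k+2$ markings are distinct fixed points of $Y$. A block containing two of them contributes $0$, and a block containing one contributes $R_J(h,0,\dots,0)$. Any other block contributes $\int_YR_J$. These contributions are $A_J$ and $K_J$ times powers of $h$, and the total power of $h$ is $N$.
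\end{proof}

To compare these numbers with actual counts we bound the dimension of the boundary. If $k=1$, put $X^\circ=X$. If $k\ge2$, let $X^\circ$ be the largest open subset of $X$ in which every $f$ has at most two zeros on $\PP^k$, with injective differential at each.

\begin{lemma}\label{boundary}
Over $X^\circ$, the locus in $Q_m(X)$ of trees with $b$ vertices besides the root has dimension at most $N+km-b$. Hence, over $X^\circ$, the virtual class is the class of the closure of the locus $b=0$.
\end{lemma}

\begin{proof}
Fix the tree and the degree $w_v$ of each vertex $v$ other than the root. If $k\ge2$, then $w_v\le1$ for all such $v$. Indeed, a vertex attached at a zero with injective differential is an injective affine map. Such a map has at most one zero, again with injective differential. A vertex of degree $0$ has no zeros.

So in both cases, $v$ has $(n+1)w_v$ coefficients below its highest term, which is determined by its parent. It also imposes $(n+1)w_v$ vanishing conditions on the parent. For fixed special points, the conditions imposed on the free coefficients of one parent are independent. For $k=1$ this is Hermite interpolation, since the degrees of the children add up to at most the degree of the parent. For $k\ge2$ the conditions are vanishing at no more than two points for the root, and at no more than one point for an affine map with free constant term.

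The polynomials therefore depend on at most $N$ parameters in all, and the special points on $k(m+b)$. At each of the $b$ vertices we divide by translations and homotheties. This group has dimension $k+1$, and it acts with finite stabilizers by stability. The bound follows. On the locus $b=0$ the stack is an open subset of $X\times Y^m$, where the virtual class is the fundamental class.
\end{proof}

\begin{theorem}\label{enumerative}
a) The integrals of $\prod ev_i^*x^{a_i}$ over $[\ol Q_m(\PP^1,\PP^n,d)]^{\vir}$ are the genus zero Gromov--Witten invariants of $\PP^n$.

b) Let $k<a_i\le n$ and $\delta=\sum(a_i-k)\le2(n-k+1)$. Let $\PP^\delta\subset X$ be a general linear subspace, and let $L_i\subset\PP^n$ be general linear subspaces of codimensions $a_i$. Then \eqref{parametrized} is the number of tuples $(f,y_1,\dots,y_m)$ such that $f\in\PP^\delta$ is a morphism, the points $y_i\in\PP^k$ are distinct, and $f(y_i)\in L_i$.
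\end{theorem}

\begin{proof}
a) By Lemma \ref{boundary}, the virtual class is the class of the closure of the space of morphisms with distinct markings. The same space is open and dense in $\ol M_{0,m}(\PP^n,d)$, with the same evaluation morphisms. So the two classes have the same push-forward to $(\PP^n)^m$.

b) We first bound the codimension of $X\setminus X^\circ$ when $k\ge2$. The pairs $(f,y)$ for which $f(y)=0$ and $df(y)$ is not injective have codimension $(n+1)+(n+2-k)$ in $X\times Y$. Their image in $X$ has codimension at least $2(n-k)+3$. If $d=1$, every $f$ with two zeros lies in this image. If $d\ge2$, three distinct points impose independent conditions. The maps with three zeros then have codimension at least $3(n+1-k)\ge2(n-k)+3$. Hence a general $\PP^\delta$ lies in $X^\circ$, where Lemma \ref{boundary} applies.

The group $PGL_{N+1}\times(PGL_{n+1})^m$ acts transitively on $X\times(\PP^n)^m$. By Kleiman's transversality theorem, the preimage of a general translate of $\PP^\delta\times\prod L_i$ misses any given locus of dimension less than $N+km$. So it misses the trees with $b>0$. Since $n>k$, it also misses the maps with base points. On the remaining smooth open set it is finite and reduced.
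\end{proof}

\begin{example}
Let $k=1$, $n=2$ and $a_i=2$. The recursion begins with
\begin{align*}
R_1&=x^2,& R_3&=x^3(3x-c_1),\\
R_2&=-x^3,& R_4&=-x^3(15x^2-12xc_1+3c_1^2).
\end{align*}
Continuing, one finds $A_1,\dots,A_6=1,-1,3,-15,106,-978$ and
$$K_1,\dots,K_5=2d,\ -3d,\ 12d-2,\ 24-75d,\ 636d-288.$$
Theorem \ref{maps} then gives $1$ conic through five points, and $12$ rational cubics through eight points.
\end{example}

\begin{example}
Let $k=2$, $n=3$ and $a_i=3$. Then
\begin{align*}
R_1&=x^3,& R_3&=x^4(4x-c_1),\\
R_2&=-x^4,& R_4&=-x^4(28x^2-16xc_1+3c_1^2-2c_2),
\end{align*}
and
$$K_1,\dots,K_4=3d^2,\ -6d^2,\ 40d^2-12d,\ -420d^2+240d-21.$$
Consider a general four-dimensional linear system of maps $\PP^2\to\PP^3$ of degree $d$. By Theorem \ref{enumerative}, the number of morphisms in it passing through four general points, counted with the preimages of these points, is
$$81d^8-324d^6+588d^4-144d^3-420d^2+240d-21.$$
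This is $7035$ for $d=2$. It is $0$ for $d=1$, as it must be, since four general points are not coplanar.
\end{example}

\section{Further developments}

Other targets are obtained by changing $X$. For instance, take for $X$ the toric compactification of a space of maps from $\PP^k$ to a smooth projective toric variety, with nonnegative degree on each toric divisor. Then $F_0$ is that toric variety, and Theorems \ref{construction}, \ref{formula} and \ref{mirror} apply. We have not compared the resulting numbers with Gromov--Witten invariants when $k=1$.

For $k\ge2$ a vertex can have a curve of zeros. Trees with many children attached along such a curve form loci of more than the expected dimension. Can their contribution be separated, as it is for reduced Gromov--Witten invariants in genus one? This would extend Theorem \ref{enumerative}.

Finally, our blow-ups follow a single conjugacy class of one-parameter subgroups. This is what makes the degenerations into trees and keeps the obstruction theory perfect. The method does not address moduli spaces which record the degenerations of an orbit in all directions at once.

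\end{document}
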